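\documentclass[twocolumn,prd,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Explicit Symplectic Integration of Post-Newtonian Equations of Motion\\ at Any Order in Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct explicit integrators for the post-Newtonian motion of spinning compact bodies that exactly preserve the non-canonical Poisson bracket, the spin lengths and the total angular momentum vector. They act on the original phase space, need no iteration, and have any prescribed order. The construction rests on a splitting theorem: every rotation-invariant binary Hamiltonian that is polynomial in the momentum and the spins is a finite sum of rotation-invariant Hamiltonians with closed-form flows. This covers the local post-Newtonian Hamiltonian at every order and with any power of the spins, and it extends to any number of bodies. For the 3PN binary with leading-order spin couplings, twenty parts besides the Kepler motion suffice. For bound binaries we prove near-conservation of energy over exponentially long times and linear error growth over the precession time, with bounds proportional to the post-Newtonian parameter. An energy balance persists under radiation damping.
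\end{abstract}

\maketitle

\section{Introduction}

The orbit of two spinning compact objects precesses on several time scales and shrinks slowly as gravitational waves are emitted. While the objects are well separated, this motion is governed by the post-Newtonian (PN) equations, see e.g.~\cite{SJ}. Long-term questions about it, such as the presence of chaos, are studied by following very many revolutions numerically. This calls for integrators that respect the geometry of the equations~\cite{HLW}.

In this paper we ask whether that geometry can be preserved exactly by an explicit method. The difficulty is that the Hamiltonian couples positions, momenta and spins in a non-separable way, and that its obvious splittings destroy rotation invariance.

Lubich, Walther and Br\"ugmann~\cite{LWB} gave a Poisson integrator for the 3PN Hamiltonian with leading-order spin couplings. Its orbital steps are implicit and its spin steps are specific to the leading order. It also splits the spin-orbit term into Cartesian components, each of which conserves only one component of the total angular momentum. Later schemes based on canonical spin variables~\cite{WX,Zhong} or on Gauss collocation~\cite{Sey} admit general Hamiltonians but are implicit. So are the spherical midpoint rule~\cite{MMV} and the symmetric projection method of~\cite{JO}.

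Explicit methods have been obtained by treating the PN terms non-symplectically~\cite{MH} or by doubling the phase space~\cite{Pih,Tao}. The most recent ones~\cite{MWJ,JM} project the doubled solution back after each step, and those of~\cite{JM} have errors proportional to the PN parameter without order reduction. However, they conserve the angular momentum only approximately, and the projected step is in general not a symplectic map (see the end of Sec.~\ref{sec:split}). Exact splittings into solvable parts are known for polynomial Hamiltonians in canonical variables~\cite{Bla,MQ} and for test particles in several black-hole spacetimes~\cite{Wu}. We know of no earlier explicit method that preserves both the bracket and the angular momentum, even for the Hamiltonian of~\cite{LWB}.

In the following we obtain such methods for every local PN Hamiltonian. The idea is to start from a simple solvable motion and to conjugate it by rotations of the spins about the line joining the bodies, through angles that depend on the separation. We show that finitely many of these conjugates add up to any given Hamiltonian. Writing a polynomial as a sum of transformed solvable ones is familiar from~\cite{Bla,MQ}, and Chin~\cite{Chin} generated non-separable terms approximately from commutators of simple flows. What is new here is an exact decomposition that includes the spins and keeps every part rotation invariant.

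Section~\ref{sec:eom} specifies the equations of motion. The splitting theorem and the integrator for binaries are given in Sec.~\ref{sec:split} and extended to more bodies in Sec.~\ref{sec:many}. Section~\ref{sec:long} proves long-time error bounds, and Sec.~\ref{sec:diss} includes radiation reaction. All results are analytical; we report no numerical experiments.

\section{Post-Newtonian equations of motion for spinning binaries}
\label{sec:eom}

We work in the center-of-mass frame with the state $z=(\bs X,\bs P,\bs S_1,\bs S_2)$, consisting of the separation, its conjugate momentum and the Newton-Wigner spins. The conservative equations are $\dot z=\{z,H\}$ with
\begin{align}
\{F,F'\}={}&\partial_{\bs X}F\cdot\partial_{\bs P}F'-\partial_{\bs P}F\cdot\partial_{\bs X}F'\nonumber\\
&+\sum_{a=1}^2\bs S_a\cdot(\partial_{\bs S_a}F\times\partial_{\bs S_a}F').
\label{eq:bracket}
\end{align}
We write $\varphi^F_t$ for the flow of a Hamiltonian $F$, and
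\begin{gather*}
R=|\bs X|,\quad \bs N=\bs X/R,\quad p=\bs N\cdot\bs P,\quad \sigma_a=\bs N\cdot\bs S_a,\\
\bs L=\bs X\times\bs P,\qquad \bs J=\bs L+\bs S_1+\bs S_2 .
\end{gather*}
The state is recovered from $(R,p,\bs N,\bs L,\bs S_1,\bs S_2)$ by $\bs X=R\bs N$ and $\bs P=p\bs N+\bs L\times\bs N/R$. We have $\{R,p\}=1$, and both $R$ and $p$ commute with $\bs N$, $\bs L$ and $\bs S_a$.

Let $M$ and $\mu$ be the total and the reduced mass, and let $R_0$ be a reference length. We measure lengths in units of $R_0$, angular momenta in units of $\mu\sqrt{GMR_0}$ and energies in units of $GM\mu/R_0$. Without the rest mass, the Hamiltonian is
\begin{equation}
H=\frac{P^2}{2}-\frac1R+\eps H_1,\qquad \eps=\frac{GM}{R_0c^2},
\end{equation}
where $H_1$ may itself depend on $\eps$.

We call a real function \emph{admissible} if it is invariant under simultaneous rotations of all vectors and is a polynomial in $\bs P,\bs S_1,\bs S_2$ whose coefficients are smooth functions of $\bs X\neq0$. The local-in-time PN Hamiltonians in ADM coordinates, truncated at any PN order and any order in spin, are of this form~\cite{SJ}. The nonlocal tail term that starts at 4PN is not, nor are resummed Hamiltonians that are non-polynomial in $\bs P$.

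Our main example is the model of~\cite{LWB}. Using $P^2=p^2+L^2/R^2$, it reads $H_1=H_{\rm Orb}+H_{\rm SO}+H_{\rm SS}$ with
\begin{align}
H_{\rm Orb}&=\sum_{2\le m+j+k\le4}c_{mjk}\,p^{2m}L^{2j}R^{-2j-k},\label{eq:orb}\\
H_{\rm SO}&=R^{-3}(c_1\bs S_1+c_2\bs S_2)\cdot\bs L,\label{eq:so}\\
H_{\rm SS}&=R^{-3}\bigl[c_3\,\bs S_1\cdot\bs S_2+W(\sigma_1,\sigma_2,S_1^2,S_2^2)\bigr].\label{eq:ss}
\end{align}
Here $m,j,k\ge0$ and $W$ is a polynomial. The values of the constants, which depend on $\eps$ and the mass ratio, will play no role.

\section{An explicit splitting integrator for the conservative system}
\label{sec:split}

For every admissible $H_1$ and every even $q$ we construct a method $\Phi_h$ of order $q$ with the following properties.
\begin{itemize}
\item It is \emph{explicit}: a step takes a fixed number of arithmetic operations and evaluations of elementary functions and of the coefficients of $H$.
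\item It is a \emph{Poisson map} for the bracket (\ref{eq:bracket}) and preserves $|\bs S_1|$ and $|\bs S_2|$.
\item It commutes with rotations and \emph{conserves the vector} $\bs J$.
\item It is \emph{symmetric}: $\Phi_{-h}=\Phi_h^{-1}$.
\end{itemize}
The flow of any rotation-invariant Hamiltonian has the second and third properties, and so does any composition of such flows. The task is therefore to split $H_1$ into invariant parts with closed-form flows. As usual, the flows are needed only for small $|t|$, uniformly on compact subsets of $\{R>0\}$.

{\bf Elementary flows.}
Let $\cR(\bs\Omega,t)$ be the rotation about $\bs\Omega$ through the angle $t|\bs\Omega|$, given by Rodrigues' formula. The following flows are read off from Eq.~(\ref{eq:bracket}). Those of the variables $R,p,\bs N,\bs L,\bs S_a$ that are not listed stay fixed.
\begin{center}
\begin{tabular}{ll}
\hline
Hamiltonian\quad & Flow over time $t$\\
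\hline
$R$ & $p\mapsto p-t$\\
$p$ & $R\mapsto R+t$\\
$\sigma_a$ & $\cR(\bs N,t)$ on $\bs S_a$; $\bs L\mapsto\bs J-\bs S_1-\bs S_2$\\
$\frac12L^2$ & $\cR(\bs L,t)$ on $\bs N$\\
$\frac12|\bs L+\bs S_a|^2$ & $\cR(\bs L+\bs S_a,t)$ on $\bs N,\bs L,\bs S_a$\\
$\frac12|\bs S_1+\bs S_2|^2$ & $\cR(\bs S_1+\bs S_2,t)$ on $\bs S_1,\bs S_2$\\
$\frac12J^2$ & $\cR(\bs J,t)$ on $\bs N,\bs L,\bs S_1,\bs S_2$\\
\hline
\end{tabular}
\end{center}
In the third row, $\bs L$ is reset using the conserved $\bs J$ and the new spins. The Casimirs $S_a^2$ have trivial flows.

Radial monomials are also solvable, as is well known~\cite{Gja,RD}. For the Hamiltonian $p^nR^{-d}$ with $n\ge1$ and $n+d\ne0$, put $\gamma=p^{n-1}R^{-d-1}$. Then $\dot R=n\gamma R$, $\dot p=d\gamma p$ and $\dot\gamma=-(n+d)\gamma^2$. With $\xi=1+(n+d)\gamma(0)t$ this gives
\begin{equation}
R(t)=R\,\xi^{n/(n+d)},\qquad p(t)=p\,\xi^{d/(n+d)}.
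\label{eq:mono}
\end{equation}

Two rules produce further flows. First, if $C_1,\dots,C_r$ commute pairwise, they are constant along each other's flows. Hence
\begin{equation}
\varphi_t^{f(C_1,\dots,C_r)}=\varphi^{C_1}_{t\partial_1f}\circ\dots\circ\varphi^{C_r}_{t\partial_rf},
\label{eq:commute}
\end{equation}
with the derivatives evaluated at the initial point. Second, for an invertible Poisson map $\cT$,
\begin{equation}
\varphi_t^{D\circ\cT}=\cT^{-1}\circ\varphi_t^D\circ\cT .
\label{eq:conj}
\end{equation}

{\bf The 3PN binary.}
The model (\ref{eq:orb})--(\ref{eq:ss}) needs only the first rule. The terms of $H_{\rm Orb}$ with $m=0$ form a function of the commuting pair $R,L^2$. We group the other terms by $m$ and $d=2j+k$. Each group is $p^{2m}R^{-d}$ times a polynomial in $L^2$, and these two factors commute. For $m=1,2,3,4$ there are $6,5,3,1$ values of $d$, respectively.

We split $H_{\rm SO}$ by bodies instead of components. Each of the two parts
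\begin{equation}
c_aR^{-3}\bs S_a\cdot\bs L=\tfrac12c_aR^{-3}\bigl(|\bs L+\bs S_a|^2-L^2-S_a^2\bigr)
\end{equation}
is a function of commuting quantities from the table. The same holds for each of the two terms of $H_{\rm SS}$.

Altogether $H_1$ is a sum of $1+15+2+2=20$ invariant parts with closed-form flows. The same list works for $RH_1$, which we need below, because $2m+d-1>0$ in every group. Orbital and spin-orbit terms of higher PN order can be treated in the same way.

{\bf Drifts and twists.}
Higher spin couplings contain products of non-commuting factors, such as $(\bs N\cdot\bs S_1)(\bs P\cdot\bs S_2)$, and require the second rule. A \emph{drift} is a Hamiltonian
\begin{equation}
D=Z\,p^nL^{2k},
\end{equation}
where $n,k\ge0$ are integers and $Z$ is a real polynomial in $J^2,S_1^2,S_2^2$. By Eq.~(\ref{eq:commute}), its flow consists of a radial translation and two rotations.

A \emph{twist} $\cT[v,s,\theta]$ is specified by a smooth real function $v(R)$ and by $s,\theta\in\mathbb R^2$. It fixes $\bs X$ and $\bs J$ and maps
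\begin{align}
p&\mapsto p+v(R)+s_1\sigma_1+s_2\sigma_2,\nonumber\\
\bs S_a&\mapsto\cR(\bs N,\theta_a-s_aR)\,\bs S_a .
\label{eq:twist}
\end{align}
By Eq.~(\ref{eq:commute}), this is the time-one flow of the invariant Hamiltonian $\sum_a(\theta_a-s_aR)\sigma_a-\int v\,dR$. It is therefore a Poisson map that commutes with rotations. Its inverse is $\cT[-v,-s,-\theta]$. The integral of $v$ is never evaluated.

By Eq.~(\ref{eq:conj}), every $D\circ\cT$ is an invariant Hamiltonian with a closed-form flow. These Hamiltonians are all that is needed.

\medskip
\noindent{\bf Theorem 1.} {\it Every admissible function is a finite sum of functions $D\circ\cT$, where $D$ is a drift and $\cT$ is a twist.}

\medskip
\noindent{\it Proof.} We first bring the function to a normal form. Complete $\bs N$ to a positively oriented orthonormal frame $(\bs e_1,\bs e_2,\bs N)$ and write $V^+=(\bs e_1+i\bs e_2)\cdot\bs V$ for any vector $\bs V$. As in Van Vleck's treatment of molecules~\cite{VV}, we put $\bs J$ on the same footing as the spins and set
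\begin{equation}
w_0=J^+,\qquad w_1=-S_1^+,\qquad w_2=-S_2^+ .
\end{equation}
Since $\bs L\perp\bs N$, we have $L^2=|w_0+w_1+w_2|^2$.

At fixed $\bs X$, the quantities $p,\sigma_1,\sigma_2$ and the real and imaginary parts of the $w_i$ are linear coordinates for $(\bs P,\bs S_1,\bs S_2)$. A rotation about $\bs N$ fixes the first three and multiplies all $w_i$ by a common phase. An admissible function therefore contains only monomials $w^\beta\bar w^{\beta'}$ whose multi-indices satisfy $|\beta|=|\beta'|$. These monomials do not depend on the choice of $\bs e_1,\bs e_2$, and their coefficients depend on $\bs X$ only through $R$. We eliminate the products
\begin{equation}
|w_0|^2=J^2-(\sigma_1+\sigma_2)^2,\quad |w_a|^2=S_a^2-\sigma_a^2
\label{eq:moduli}
\end{equation}
and take real parts. It then remains to treat a single term
\begin{equation}
F=Z\,p^j\sigma_1^{l_1}\sigma_2^{l_2}\,{\rm Re}\bigl[g(R)\,w^\beta\bar w^{\beta'}\bigr],
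\label{eq:term}
\end{equation}
where $g$ is smooth and complex valued, $|\beta|=|\beta'|=k$, and $\beta_i\beta_i'=0$ for $i=0,1,2$.

Next we obtain $w^\beta\bar w^{\beta'}$ as a Fourier coefficient. By the multinomial theorem,
\begin{align}
\Lambda(\theta)&:=|w_0+e^{i\theta_1}w_1+e^{i\theta_2}w_2|^{2k}\\
&=\sum_{|\delta|=|\delta'|=k}\binom k\delta\binom k{\delta'}w^\delta\bar w^{\delta'}
e^{i\sum_{a=1}^2(\delta_a-\delta_a')\theta_a}.\nonumber
\end{align}
Let $\alpha=(\beta_1-\beta_1',\beta_2-\beta_2')$. A term of frequency $\alpha$ has $\delta-\delta'=\beta-\beta'$, including the component with index $0$, because both differences have sum zero. Since $\beta$ and $\beta'$ have disjoint supports, this forces $\delta\ge\beta$ componentwise. As $|\delta|=|\beta|$, we get $\delta=\beta$ and $\delta'=\beta'$.

All frequencies lie in $[-k,k]^2$. The discrete Fourier transform on the grid
\[
\Theta=\{2\pi m/(2k+1):\ m=0,\dots,2k\}^2
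\]
is therefore exact, and it remains so when the grid is shifted by $-sR$. Define the real functions
\begin{equation}
v_{\theta s}(R)={\rm Re}\bigl[g(R)\,e^{-i\alpha\cdot(\theta-sR)}\bigr].
\end{equation}
Because $\Lambda$ is real, we find for every $s\in\mathbb R^2$
\begin{equation}
\sum_{\theta\in\Theta}v_{\theta s}(R)\,\Lambda(\theta-sR)=C_0\,{\rm Re}\bigl[g\,w^\beta\bar w^{\beta'}\bigr],
\label{eq:fourier}
\end{equation}
where $C_0=(2k+1)^2\binom k\beta\binom k{\beta'}$.

Finally we generate the remaining factors by interpolation. Put $n=j+l_1+l_2+1$ and $D=Zp^nL^{2k}$. A twist multiplies $w_a$ by $e^{i(\theta_a-s_aR)}$ and fixes $w_0$ and $Z$. For real $u$ this gives
\begin{equation}
D\circ\cT[uv_{\theta s},s,\theta]=Z\,(p+uv_{\theta s}+s\cdot\sigma)^n\Lambda(\theta-sR).
\label{eq:twisted}
\end{equation}
Choose a set $\mathcal U$ of $n+1$ distinct real numbers. The Vandermonde system
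\[
\sum_{u\in\mathcal U}\lambda_l(u)\,u^m=\delta_{lm},\qquad 0\le l,m\le n,
\]
determines weights $\lambda_l$ that extract the $l$th coefficient of any polynomial of degree at most $n$.

We sum Eq.~(\ref{eq:twisted}) over $u$ with the weights $\lambda_1$, and then over $\theta$ using Eq.~(\ref{eq:fourier}). The result is
\[
nC_0Z\,(p+s_1\sigma_1+s_2\sigma_2)^{n-1}\,{\rm Re}\bigl[g\,w^\beta\bar w^{\beta'}\bigr].
\]
The phases have cancelled, so this is a polynomial in $s$. Extracting the coefficient of $s_1^{l_1}s_2^{l_2}$ yields
\begin{align}
F=\frac{j!\,l_1!\,l_2!}{n!\,C_0}\sum_{u,s_1,s_2\in\mathcal U}\ \sum_{\theta\in\Theta}
&\lambda_1(u)\lambda_{l_1}(s_1)\lambda_{l_2}(s_2)\nonumber\\
&\times D\circ\cT[uv_{\theta s},s,\theta].
\label{eq:formula}
\end{align}
The numerical factors can be absorbed into $Z$. \hfill$\square$

\medskip
Equation~(\ref{eq:formula}) is an identity on all of $\{R>0\}$, with no coordinate singularity at aligned spins or at $\bs L=0$. It has at most $(n+1)^3(2k+1)^2$ summands, so the number of parts grows polynomially with the degree of the Hamiltonian. We have not optimized this number. In practice one would apply the formula only to terms that Eq.~(\ref{eq:commute}) does not already cover.

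{\bf The integrator.}
Let $H_1=B_1+\dots+B_r$ be one of the above splittings, and put
\begin{equation}
\Psi_h=\varphi^{B_r}_{\eps h}\circ\dots\circ\varphi^{B_1}_{\eps h},\qquad
\Phi_h=\Psi^*_{h/2}\circ\Phi^0_h\circ\Psi_{h/2}.
\label{eq:method}
\end{equation}
Here $\Psi^*_h$ applies the same flows in reverse order, and $\Phi^0_h$ is a St\"ormer-Verlet step for the invariant parts $P^2/2$ and $-1/R$. This method is symmetric and of order two.

Suzuki's composition~\cite{Suz} raises the order of a symmetric method from $q$ to $q+2$. It uses five substeps of lengths $\gamma h,\gamma h,(1-4\gamma)h,\gamma h,\gamma h$ with $\gamma=1/(4-4^{1/(q+1)})$. Repeating it gives a method of any even order with the four properties listed above.

The twenty parts of the 3PN model are even under the time reversal $\rho:(\bs X,\bs P,\bs S_a)\mapsto(\bs X,-\bs P,-\bs S_a)$, so that method also satisfies $\rho\circ\Phi_h\circ\rho=\Phi_h^{-1}$. For a general even $H$, the variant $\rho\circ\Phi_{-h/2}\circ\rho\circ\Phi_{h/2}$ has this property in place of symmetry, with the same order.

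{\bf Exact Kepler motion without iteration.}
For bound orbits it is better to follow the Newtonian motion exactly. Kepler's equation is avoided by a Sundman transformation, as used by Mikkola~\cite{Mik} for planetary integrators. Let $E=H(z_0)<0$ and
\begin{gather}
\Gamma=R(H-E)=\Gamma_0+\eps\Gamma_1,\qquad \Gamma_1=RH_1,\\
\Gamma_0=\kappa-1,\qquad \kappa=R\bigl(\tfrac12P^2-E\bigr).\nonumber
\end{gather}
On $\Gamma=0$, the flow of $\Gamma$ in a new time $\tau$ is the flow of $H$ reparametrized by $t'=R$, where a prime denotes $d/d\tau$.

Under the flow of $\Gamma_0$, the quantities $\kappa$, $\bs L$ and $\bs S_a$ are constant, $\bs X'=R\bs P$ and $\bs P'=-\kappa\bs N/R$. With $\omega^2=-2E$, differentiation gives
\begin{equation}
(Rp)'=\kappa-\omega^2R,\qquad \bs X''=Rp\bs P-\kappa\bs N,
\label{eq:kep}
\end{equation}
and then $\bs X'''=-\omega^2\bs X'$. Hence
\begin{align}
\bs X(\tau)&=\bs X+\frac{\sin\omega\tau}{\omega}R\bs P+\frac{1-\cos\omega\tau}{\omega^2}(Rp\bs P-\kappa\bs N),\nonumber\\
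\bs P(\tau)&=\bs X'(\tau)/|\bs X(\tau)|,\label{eq:kepflow}\\
t(\tau)&=t+\bigl[\kappa\tau+Rp-\bs X(\tau)\cdot\bs P(\tau)\bigr]/\omega^2 .\nonumber
\end{align}
On $\{\bs L\ne0\}$ this flow of $z$ is periodic, with the same period $2\pi/\omega$ for all initial values.

The function $\Gamma_1$ is admissible. We now take the $B_i$ in Eq.~(\ref{eq:method}) to be its parts and $\Phi^0_h$ to be the flow (\ref{eq:kepflow}), which alone advances $t$. After composition we call this the \emph{regularized method}. For fixed $E$ it has the same four properties. It is exact for $\eps=0$, and its physical time step of about $hR$ shortens at periastron.

{\bf Comparison with projected methods.}
The Poisson property above is an identity for the one-step map. The projected maps of~\cite{JM} do not satisfy it in general. To see this, apply their second-order scheme, Eqs.~(2.5) and (2.6) of that paper with weights $\lambda_0,\mu_0$, to the Hamiltonian $xy$ in one canonical pair. One step multiplies the momentum and the position by
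\[
1-h+\tfrac12h^2-\tfrac14\lambda_0h^3\quad\text{and}\quad 1+h+\tfrac12h^2+\tfrac14(1-\mu_0)h^3 .
\]
The determinant is $1+\frac14(1-\lambda_0-\mu_0)h^3+O(h^4)$. It differs from one for the weights $1/e$ and $1/\pi$ used there.

\section{Adding further bodies}
\label{sec:many}

For more than two bodies, let $(\bs X,\bs P)$ describe the relative motion of bodies 1 and 2, and let $(\bs Y_b,\bs Q_b)$ be the other canonical Jacobi pairs in the center-of-mass frame. With $\bs L_b=\bs Y_b\times\bs Q_b$, we now have $\bs J=\bs L+\sum_b\bs L_b+\sum_a\bs S_a$.

Let $\cP$ be the space of invariant polynomials in $\bs P,\bs Y_b,\bs Q_b,\bs S_a$ with coefficients smooth in $\bs X\ne0$. We call a Hamiltonian admissible if it is a finite sum of products $fF$, where $F\in\cP$ and $f$ is a smooth invariant function of the collision-free positions. The Einstein-Infeld-Hoffmann Hamiltonian and its spin corrections are examples, with $f$ a product of inverse distances.

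Drifts are defined as before, with $Z$ depending on $J^2$ and all $S_a^2$. A twist now rotates each spin and each pair $(\bs Y_b,\bs Q_b)$ about $\bs N$ through its own angle $\theta_i-s_iR$. Accordingly, $\sigma_i$ runs over $\bs N\cdot\bs S_a$ and $\bs N\cdot\bs L_b$, and $w_i$ runs over $w_0=J^+$, $-S_a^+$ and $-L_b^+$.

We need two more kinds of maps. A \emph{shear} is a flow of $A$ or of $RA$, where $A$ is one of
\begin{equation}
\bs N\cdot\bs Y_b,\quad \bs N\cdot\bs Q_b,\quad Y_b^2,\quad Q_b^2,\quad |\bs Y_b+\bs Q_b|^2 .
\label{eq:A}
\end{equation}
A \emph{kick} is a flow of $f$ or of $Rf$. Each of these flows fixes $\bs X$ and moves the other variables with constant velocity. It is thus explicit, and it turns any $F\in\cP$ into a polynomial in the flow time.

\medskip
\noindent{\bf Theorem 2.} {\it For any number of spinning bodies, every admissible Hamiltonian is a finite sum of functions $D\circ\cT$, where $D$ is a drift and $\cT$ is a finite composition of twists, shears and kicks.}

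\medskip
\noindent{\it Proof.} Let $\cE$ be the complex span of the functions $D\circ\cT$ in which $\cT$ is composed of twists and shears. It is contained in the complexification of $\cP$ and is closed under composition with shears. By interpolation in the flow time, it also contains each coefficient of the resulting polynomials. In particular, $F\in\cE$ implies $\{F,A\},\{F,RA\}\in\cE$. We show first that $\cP\subset\cE$.

The derivation of Eq.~(\ref{eq:formula}) applies unchanged with more indices. It gives
\begin{equation}
g(R)\,p^jZ\,\sigma^l\,w^\beta\bar w^{\beta'}\in\cE
\label{eq:start}
\end{equation}
whenever $|\beta|=|\beta'|$ and $\beta,\beta'$ have disjoint supports.

The shears generated by $\bs N\cdot\bs Y_b$ and $\bs N\cdot\bs Q_b$, for times $s$ and $s'$, replace $\bs Q_b$ by $\bs Q_b-s\bs N$ and $\bs Y_b$ by $\bs Y_b+s'\bs N$. They fix $Y_b^+$, $Q_b^+$ and all the quantities $R,p,Z,\sigma_i,w_i$, except that
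\[
L_b^+\mapsto L_b^++isY_b^++is'Q_b^+ .
\]
Taking coefficients in $s,s'$, we may therefore replace a factor $(L_b^+)^m$ in (\ref{eq:start}) by any monomial of degree $m$ in $Y_b^+,Q_b^+$. The same holds for the complex conjugates.

For any $A$ that commutes with $R$, the Leibniz rule gives
\begin{equation}
A\,\{R,F\}=\{RF,A\}-\{F,RA\},
\label{eq:leibniz}
\end{equation}
and $\{R,F\}=\partial_pF$. Suppose that $B$ is independent of $R,p$ and that $g(R)p^jB\in\cE$ for all $g$ and $j$. Taking $F=gp^{j+1}B$ in Eq.~(\ref{eq:leibniz}) shows that $AB$ has the same property for each $A$ in (\ref{eq:A}). We may thus multiply by any polynomial in these functions.

Now expand an element of $\cP$ at fixed $\bs X$. It is a polynomial in $p$, in the components of $\bs S_a,\bs Y_b,\bs Q_b$ along $\bs N$, and in $J^+,S_a^+,Y_b^+,Q_b^+$ and their conjugates. By invariance, each monomial has equally many barred and unbarred factors. We remove pairs of such factors by the analogue of Eq.~(\ref{eq:moduli}) and by
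\begin{align*}
|Y_b^+|^2&=Y_b^2-(\bs N\cdot\bs Y_b)^2,\\
|Q_b^+|^2&=Q_b^2-(\bs N\cdot\bs Q_b)^2,\\
\overline{Y_b^+}Q_b^+&=\bs Y_b\cdot\bs Q_b-(\bs N\cdot\bs Y_b)(\bs N\cdot\bs Q_b)+i\bs N\cdot\bs L_b .
\end{align*}
The right-hand sides are polynomials in the $\sigma_i$ and the functions (\ref{eq:A}). In what remains, each of $J^+$, $S_a^+$ and the pairs $(Y_b^+,Q_b^+)$ occurs only barred or only unbarred. The preceding paragraphs cover all such terms, so $\cP\subset\cE$.

Given $fF$ with $F\in\cP$, integrate in $p$ to find $\hat F\in\cP$ with $\{R,\hat F\}=F$. By Eq.~(\ref{eq:leibniz}),
\[
fF=\{R\hat F,f\}-\{\hat F,Rf\}.
\]
By interpolation, these brackets are finite linear combinations of $R\hat F$ and $\hat F$ composed with kicks. All the functions $D\circ\cT$ are real, so taking real parts completes the proof. \hfill$\square$

\medskip
In each resulting flow (\ref{eq:conj}), the kick and its inverse are the outermost maps, while twists and shears are defined wherever $\bs X\ne0$. The flow is therefore defined for small times near any collision-free state. Composition as in Sec.~\ref{sec:split} gives explicit symmetric Poisson integrators of any even order that conserve $\bs J$ and all spin lengths. Here the gradients of the coefficients $f$ are evaluated too.

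\section{Long-time error bounds}
\label{sec:long}

We return to binaries and to the regularized method of order $q$, and we choose $R_0$ so that $E=-\frac12$ and $\omega=1$. Long-time estimates usually assume that the numerical solution stays in a compact set. Exact conservation of $\bs J$ allows us to prove this instead.

Fix $\ell,\bar s>0$ and let
\[
\cD=\{\ell^2/4\le R\le4,\ \ |\bs P|\le4/\ell,\ \ |\bs S_a|\le\bar s\}.
\]
We assume that the parts $B_1,\dots,B_r$ of $\Gamma_1$ are holomorphic and bounded on a complex neighborhood of $\cD$, with $r$, the neighborhood and the bound independent of $\eps$. This holds for the splittings of Sec.~\ref{sec:split} when the coefficients of $H_1$ are built from powers of $R$, $\ln R$ and $\eps$.

Let $z(t)$ be the exact solution, and let $(z_n,t_n)$ be the numerical one, with $z(0)=z_0$ and $t_0=0$.

\medskip
\noindent{\bf Theorem 3.} {\it There are positive constants $\eps_0,h_0,h_*,C$ with the following property. Let $0\le\eps\le\eps_0$ and $0<h\le h_0$, and let $z_0\in\cD$ satisfy $H(z_0)=-\frac12$ and
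\begin{equation}
|\bs J|-|\bs S_1|-|\bs S_2|\ge\ell .
\label{eq:barrier}
\end{equation}
Then, for $nh\le e^{h_*/h}$, the numerical solution exists, lies in $\cD$, and satisfies
\begin{align}
|H(z_n)-H(z_0)|&\le C\eps h^q,\label{eq:energy}\\
|z_n-z(t_n)|&\le C\eps h^q\,t_n\,e^{C\eps t_n}.\label{eq:global}
\end{align}}

The error thus grows at most linearly over $O(1/\eps)$ revolutions, which is the time scale of periastron and spin precession. Integrability is not assumed. For black holes of fixed mass ratio the spins are $O(\sqrt\eps)$ in our units, so Eq.~(\ref{eq:barrier}) only asks that the orbit not be nearly radial.

\medskip
\noindent{\it Proof.} Below, $C$ denotes various constants independent of $\eps$, $h$ and $n$. For $0<\delta\le1$ put
\[
\cK_\delta=\{|\Gamma_0|\le\delta,\ \ |\bs L|\ge\ell,\ \ |\bs S_a|\le\bar s\}.
\]
On this set $R(P^2+1)\le m:=2+2\delta$. Hence $R\le m$ and $\ell^2\le R^2P^2\le mR$, and also $|\bs P|\le m/\ell$. So $\cK_1$ is a compact subset of $\cD$, and on $\cK_{1/2}$ the bounds on $R$ and $\bs P$ hold with a margin.

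Choose $\eps_0\le1$ such that $\eps|\Gamma_1|\le\frac14$ on $\cD$. By Eq.~(\ref{eq:barrier}), $|\bs L|\ge\ell$ along both the exact and the numerical solution. The exact solution has $\Gamma=0$ and therefore stays in $\cK_{1/4}$ by continuity.

We use the following result of backward error analysis, see~\cite{BG} and \cite[Sects.~IX.7 and IX.8]{HLW}. Consider a splitting method of order $q$ whose canonical Hamiltonian parts are holomorphic and bounded near a compact set. Its modified Hamiltonian is a series in iterated brackets of the parts. A suitable truncation $\widetilde\Gamma$ of that series satisfies, on a smaller neighborhood and for small $h$,
\begin{equation}
|\nabla(\widetilde\Gamma-\Gamma)|\le Ch^q,\quad
|\Phi_h-\varphi_h^{\widetilde\Gamma}|\le Che^{-2h_*/h}.
\label{eq:bea}
\end{equation}
The constants and the truncation index depend only on the method, the neighborhood and the bounds.

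To apply this with spins, write $\bs S_a=\bs U_a\times\bs V_a$ with canonical pairs satisfying $|\bs U_a|,|\bs V_a|\le\sqrt{\bar s}$. This is a Poisson map, and all the lifted flows merely rotate $\bs U_a$ and $\bs V_a$. We continue to write $\cD$ for the lifted set.

The estimates (\ref{eq:bea}) hold in the complex domain. We may therefore freeze the $B_i$ and let their prefactor $\eps$ range over the complex unit disk. Both differences in (\ref{eq:bea}) are holomorphic in $\eps$ and vanish at $\eps=0$, where the method is exact. By Schwarz's lemma, both bounds gain a factor $\eps$. For the same reason the local error, including that of $t$, is $O(\eps h^{q+1})$.

Suppose that $z_0,\dots,z_{n-1}\in\cK_{1/2}$. Then $z_n\in\cD$ for small $h$. Each step changes $\widetilde\Gamma$ by at most $C\eps he^{-2h_*/h}$. Any two points of $\cD$ are joined within $\cD$ by a path of bounded length, so $\widetilde\Gamma-\Gamma$ varies by at most $C\eps h^q$ there. Since $\Gamma(z_0)=0$, we obtain for $nh\le e^{h_*/h}$
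\begin{equation}
|\Gamma(z_n)|\le C\eps h^q+C\eps e^{-h_*/h}\le C\eps h^q .
\label{eq:gamma}
\end{equation}
It follows that $|\Gamma_0(z_n)|\le\frac14+C\eps h^q\le\frac12$ for small $h$. Thus $z_n\in\cK_{1/2}$, which closes the induction. Dividing Eq.~(\ref{eq:gamma}) by $R$ gives Eq.~(\ref{eq:energy}).

For the global error, let $\zeta(\tau)=z(t(\tau))$ be the exact solution in Sundman time, and put $\tau_n=nh$. The flow $\varphi^{\Gamma_0}_\tau$ is $2\pi$-periodic and leaves $\cK_1$ invariant, so it is Lipschitz on $\cK_1$ uniformly in $\tau$. In the variable $y=\varphi^{\Gamma_0}_{-\tau}(z)$, the flow of $\Gamma$ obeys an equation $y'=\eps f(\tau,y)$. The function $f$ is periodic in $\tau$ and hence also uniformly Lipschitz on $\cK_1$.

The exact flow over one step from $z_n$ stays in $\cK_1$. By Gronwall's inequality, the distance $d_n$ between $z_n$ and $\zeta(\tau_n)$ in the variable $y$ satisfies $d_{n+1}\le e^{C\eps h}d_n+C\eps h^{q+1}$. Consequently
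\begin{equation}
|z_n-\zeta(\tau_n)|\le C\eps h^q\tau_ne^{C\eps\tau_n}.
\label{eq:tauerror}
\end{equation}

Integrating this bound in $t'=R$ would lose a factor $\tau_n$. We use instead the time element $u=t+Rp$, cf.~\cite{SS}. By Eq.~(\ref{eq:kep}), every solution of the equations for $\Gamma$ satisfies
\[
u'=1+\Gamma+\eps\,\Xi,\qquad \Xi=\{Rp,\Gamma_1\}-\Gamma_1 .
\]
Together with Eq.~(\ref{eq:gamma}) and the local error bound, this shows that the numerical and exact increments of $u$ in step $n$ differ by at most
\[
C\eps h^{q+1}+C\eps h\,|z_n-\zeta(\tau_n)| .
\]
We sum over the steps, use Eq.~(\ref{eq:tauerror}), and absorb the extra factor $\eps\tau_n$ into the exponential. The error in $u$, and hence $|t_n-t(\tau_n)|$, then obeys a bound of the form (\ref{eq:tauerror}).

Finally, $\dot z$ is bounded, so the same bound holds for $|z_n-z(t_n)|$. Since $t_{n+1}-t_n=hR(z_n)+O(h^2)\ge h\ell^2/4$ for small $h$, we have $\tau_n\le Ct_n$. This proves Eq.~(\ref{eq:global}). \hfill$\square$

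\section{Adding dissipation}
\label{sec:diss}

Radiation reaction adds a force $\eta\bs F(z)$ to $\dot{\bs P}$, with $\eta=\eps^{5/2}$ in our units, see e.g.~\cite{BCD}. Following~\cite{LWB}, we place dissipative half-steps around the conservative step. In the regularized method, $E$ now becomes a variable. The dissipative subsystem is
\begin{equation}
\bs P'=\eta R\bs F,\qquad E'=\partial_{\bs P}H\cdot\bs P',
\end{equation}
with $\bs X$, $\bs S_a$ and $t$ fixed.

Let $\Delta_h$ advance $\bs P$ by one step of the explicit midpoint rule, giving a state $\hat z$, and then set
\begin{equation}
\hat E=E+H(\hat z)-H(z).
\end{equation}
This leaves $\Gamma=R(H-E)$ exactly unchanged. The method
\begin{equation}
\Phi_h^{\rm diss}=\Delta_{h/2}\circ\Phi_h\circ\Delta_{h/2}
\end{equation}
is explicit. For smooth $\bs F$, its local error is $O(\eps h^{q+1}+\eta h^3)$. It preserves the spin lengths, and $\bs J$ changes only by the impulses $\bs X\times(\hat{\bs P}-\bs P)$ of the dissipative substeps.

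The energy obeys a similar balance. Suppose that $\bs F$ is bounded, that $z$ stays in $\cD$ at all substeps, and that $E$ stays in a compact interval of negative numbers, with $E_0=H(z_0)$. Then, for small $h$ and $nh\le e^{h_*/h}$,
\begin{equation}
|H(z_n)-E_n|\le C\eps h^q(1+\eta\,nh).
\label{eq:balance}
\end{equation}

To prove this, treat $(t,-E)$ as a further canonical pair. The bounds (\ref{eq:bea}), with their factor $\eps$, then include the derivative with respect to $E$. A conservative step changes $\widetilde\Gamma$ by at most $C\eps he^{-2h_*/h}$. A dissipative substep fixes $\Gamma$ and moves $(z,E)$ by $O(\eta h)$, so it changes $\widetilde\Gamma$ by $O(\eps h^q\eta h)$. Summing these changes as in Eq.~(\ref{eq:gamma}) and dividing by $R$ gives Eq.~(\ref{eq:balance}).

Here $E_n-E_0$ is exactly the energy change caused by the dissipative substeps. Over the radiation-reaction time $nh=O(1/\eta)$, within the stated range of $n$, the conservative steps therefore contribute only $O(\eps h^q)$ to the energy budget.

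\section{Conclusion}

Every local post-Newtonian Hamiltonian of spinning bodies splits into finitely many rotation-invariant parts with closed-form flows. This yields integrators of arbitrary order that are explicit and at the same time preserve the Poisson bracket, the spin lengths and the total angular momentum. Compared with~\cite{LWB}, the implicit steps are removed, $\bs J$ is conserved identically, and the restrictions to leading-order spin couplings and to two bodies are lifted. Compared with the explicit methods of~\cite{MWJ,JM}, the structure is preserved exactly, and the error remains proportional to the post-Newtonian parameter. For bound binaries, the long-time bounds follow from conditions on the initial data alone.

We make no claim about running times, which depend on the number of parts and remain to be measured. Shorter decompositions of the higher spin couplings would be useful, as would an extension to resummed and nonlocal Hamiltonians.

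\end{document}
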